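# A short consistency proof for nonlinear shrinkage of large-dimensional covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear shrinkage estimator of Ledoit and Wolf (2012) is obtained by fitting the Marčenko–Pastur equation to the sample eigenvalues. Their main theorem states that the fit is consistent. Its corollaries state that the resulting covariance and precision matrix estimators are asymptotically equivalent to an oracle. We give a short proof of all these results. Written symmetrically, the Marčenko–Pastur equation yields continuity of the population-to-sample map and of its inverse by the same substitution, which suffices for the theorem. Subtracting the equation at two points yields a Hölder bound that is independent of the population spectrum and replaces the analysis of the equation on the real line. The proof makes no distinction between the interior and the edges of the spectrum, and it gives oracle equivalence in operator norm.

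*AMS subject classifications.* Primary 62H12; secondary 62G20, 60B20.

*Key words and phrases.* Large-dimensional asymptotics, Marčenko–Pastur equation, minimum-distance estimation, nonlinear shrinkage.

## 1. Introduction

When the number of variables is comparable to the number of observations, the eigenvalues of the sample covariance matrix are more dispersed than their population counterparts. A standard remedy keeps the sample eigenvectors and corrects the eigenvalues. Ledoit and Wolf (2004) use a linear correction. Ledoit and Péché (2011) find the asymptotically optimal nonlinear one. Their formula is an oracle, since it involves the boundary values $\breve m_F(\lambda)$ of the Stieltjes transform of the limiting sample spectral distribution $F$.

Ledoit and Wolf (2012), henceforth LW, make this formula feasible. They estimate the limiting population spectral distribution $H$ by the measure $\widehat H_n$ whose Marčenko–Pastur image best fits the observed eigenvalues. Their Theorem 5.1 shows that $F$ and $H$ are then estimated consistently. Their Corollaries 5.1 and 5.2 extend this to discretized algorithms and conclude that the plug-in estimators are asymptotically equivalent to the oracle.

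The route taken by LW starts from the theory of Silverstein and Choi (1995), which describes the smoothness and the support of $F$. It parametrizes the curve in the complex plane that corresponds to this support. It then proves uniform consistency for two auxiliary minimization problems on compact sets away from the edges. The support is taken to be a single interval, with an indication of how to treat several.

Related consistency results concern other estimators. El Karoui (2008) fits the equation at complex points, and Li et al. (2013) fit parametric models at real points outside the support. Ledoit and Wolf (2015) match quantiles, Ledoit and Wolf (2020) use kernel smoothing, and Deitmar (2025) estimates linear spectral statistics by inverting the equation. We know of no later work that shortens the proof for the estimators of LW.

The present paper derives the theorem and both corollaries from two elementary observations. First, the Marčenko–Pastur equation links two points $z$ and $u$ of the upper half-plane. Given the population distribution, $z$ is an explicit function of $u$; given the sample distribution, $u$ is an explicit function of $z$. By holding the appropriate point fixed, one obtains continuity in either direction without studying the stability of an implicitly defined solution.

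Second, subtracting the equation at two points gives a modulus of continuity that holds up to the real line, for all population distributions at once. Hence a good fit to $F$ is automatically a good fit to $\breve m_F$. The Silverstein–Choi theory, the curve, the auxiliary minimizations and the exclusion of the edges are no longer needed. Oracle equivalence does not even require consistency of $\widehat H_n$ as an intermediate step.

Several ingredients are known.

- The minimum-distance skeleton, which compares the minimizer with a good competitor and passes from a grid to the whole line, is standard, and we follow LW in using it.
- Recovering $H$ from its transform on a set with an accumulation point follows El Karoui (2008) and rests on a criterion of Geronimo and Hill (2003).
- The symmetric form of the equation is an instance of subordination [Biane (1998)]. Deitmar (2025) also uses it, including in convergence arguments. On the positive half-line, continuity of the forward map is a special case of results of Bercovici and Voiculescu (1993).
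- Subtracting two copies of the equation is the usual way to prove uniqueness [Silverstein and Bai (1995), Silverstein and Choi (1995)]. We retain the remainder that the Cauchy–Schwarz inequality discards in that argument.
- The Hölder exponent $1/3$ goes back to Biane (1997) for free convolution with a semicircle law. Bercovici, Wang and Zhong (2021) prove related regularity and uniform convergence of densities for multiplicative convolution. Kargin (2013) bounds distances between densities in the additive case.

Our comparison with LW is based on their article and the opening of its supplement; we have not compared the rest of the supplement line by line. No result of LW is used below.

Section 2 sets out the framework and the symmetric form of the equation, and Section 3 recalls the oracle. Section 4 treats the estimation of $\breve m_F$. Section 5 states the theorem and its corollaries, numbered as in LW, and Section 6 concludes. The proofs are in the Appendix. That of Theorem 5.1 depends on Section 2 only.

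## 2. Large-dimensional asymptotics

### 2.1. Basic framework

The sample size is $n$, the dimension is $p\equiv p(n)$, and $p/n\to c\in(0,1)$. Probability measures are identified with their c.d.f.'s. We write $\Rightarrow$ for weak convergence and $\|\cdot\|_\infty$ for the supremum norm on $\mathbb R$. We assume the following throughout.

- **(A1)** $\Sigma_n$ is a nonrandom, positive definite $p\times p$ matrix.
- **(A2)** The data are $Y_n\equiv X_n\Sigma_n^{1/2}$, where the $n\times p$ matrix $X_n$ has i.i.d. real entries from a fixed law with mean zero and variance one.
- **(A3)** The empirical distribution $H_n$ of the eigenvalues of $\Sigma_n$ satisfies $H_n\Rightarrow H$.
- **(A4)** For large $n$, the eigenvalues of $\Sigma_n$ lie in a fixed compact subset of $(0,\infty)$.

LW also assume that $\operatorname{Supp}(H)$ is a finite union of intervals, which we do not need. In Remark A.1 of their supplement they add a finite fourth moment to (A2). We use it only for statements about matrix norms, in its customary form.

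- **(A5)** The $X_n$ are upper-left corners of one infinite i.i.d. array whose entries have a finite fourth moment.

Write the sample covariance matrix as $S_n\equiv n^{-1}Y_n'Y_n=U_n\operatorname{Diag}(\lambda_1,\dots,\lambda_p)U_n'$, with $U_n$ orthogonal and $\lambda_1\le\dots\le\lambda_p$. Let $F_n$ be the empirical distribution of the $\lambda_i$. Let $\widehat c_n$ be any positive sequence tending to $c$. After discarding finitely many terms, $\widehat c_n\in[c/2,1)$.

For a probability measure $G$ on $\mathbb R$ and $z$ in the open upper half-plane $\mathbb C^+$, define
$$
m_G(z)\equiv\int\frac{dG(\tau)}{\tau-z},\qquad
\psi_G(z)\equiv\int\frac{\tau}{\tau-z}\,dG(\tau)=1+z\,m_G(z).\tag{2.1}
$$
Both integrands are bounded and continuous in $\tau$. LW write $m_{LG}$ for $\psi_G$.

### 2.2. Marčenko–Pastur equation

We quote two classical results. The first defines the objects under study. The second is used only to pass from eigenvalues to matrix norms.

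**(R1)** [Marčenko and Pastur (1967), Silverstein and Bai (1995), Silverstein (1995).] *For every probability measure $G$ on $\mathbb R$ and every $d\in(0,1)$, there is a probability measure $F_{G,d}$ such that, for each $z\in\mathbb C^+$, the number $\underline m=(d-1)/z+d\,m_{F_{G,d}}(z)$ is the unique solution in $\mathbb C^+$ of*
$$
z=-\frac1{\underline m}+d\int\frac{\tau}{1+\tau\underline m}\,dG(\tau).\tag{2.2}
$$
*Under (A1)–(A3), $F_n\Rightarrow F\equiv F_{H,c}$ almost surely (a.s.). If $G$ is the point mass at one, then $F_{G,d}$ has support $[(1-\sqrt d)^2,(1+\sqrt d)^2]$.*

**(R2)** [Bai and Yin (1993).] *Under (A2) and (A5), the smallest and largest eigenvalues of $n^{-1}X_n'X_n$ converge a.s. to $(1-\sqrt c)^2$ and $(1+\sqrt c)^2$, respectively.*

If the spectrum of $\Sigma_n$ lies in $[\alpha,\beta]\subset(0,\infty)$, each ordered eigenvalue of $S_n$ lies between $\alpha$ and $\beta$ times the corresponding eigenvalue of $n^{-1}X_n'X_n$. Applying (R1) to such matrices with spectral distributions tending to $G$ gives
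$$
\operatorname{Supp}(G)\subseteq[\alpha,\beta]\quad\Longrightarrow\quad
\operatorname{Supp}(F_{G,d})\subseteq\bigl[\alpha(1-\sqrt d)^2,\ \beta(1+\sqrt d)^2\bigr].\tag{2.3}
$$
In particular, the smallest closed interval $[a,b]$ containing $\operatorname{Supp}(F)$ is a compact subset of $(0,\infty)$.

### 2.3. A symmetric reformulation

For all $z,u\in\mathbb C^+$,
$$
z=u\,[1-d\,\psi_G(u)]\quad\Longleftrightarrow\quad z=u\,[1-d\,\psi_{F_{G,d}}(z)].\tag{2.4}
$$
Indeed, the left side says that $-1/u$ solves (2.2), and the right side says that $-1/u=(d-1)/z+d\,m_{F_{G,d}}(z)$. Each $z\in\mathbb C^+$ therefore has exactly one such $u\in\mathbb C^+$, which we call its *partner* under $(G,d)$. Comparing the two sides shows that partners satisfy
$$
\psi_{F_{G,d}}(z)=\psi_G(u).\tag{2.5}
$$

Taking imaginary parts on the left of (2.4) gives
$$
\operatorname{Im}z=\operatorname{Im}u\,\Bigl[1-d\int\frac{\tau^2}{|\tau-u|^2}\,dG(\tau)\Bigr].
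$$
By (2.5) and the Cauchy–Schwarz inequality, it follows that
$$
d\,|\psi_{F_{G,d}}(z)|^2\le d\int\frac{\tau^2}{|\tau-u|^2}\,dG(\tau)\le1.\tag{2.6}
$$

For $x>0$, the mass of $F$ at $x$ is at most $\eta|m_F(x+i\eta)|\le\eta(1+c^{-1/2})/x$ for every $\eta>0$. Hence $F$ is continuous. By Pólya's theorem, weak convergence of c.d.f.'s to $F$ is then the same as uniform convergence.

**Proposition 2.1.** *For any probability measures $G_n$ on $\mathbb R$, we have $G_n\Rightarrow H$ if and only if $F_{G_n,\widehat c_n}\Rightarrow F$.*

## 3. Oracle estimator

For real $\lambda\ne0$, a breve denotes the limit of a transform as $z\in\mathbb C^+$ tends to $\lambda$. For the measures $F_{G,d}$, these limits were shown to exist by Silverstein and Choi (1995). Proposition 4.1 below proves this again.

The oracle estimators of $\Sigma_n$ and $\Sigma_n^{-1}$ due to Ledoit and Péché (2011) are $S_n^{or}\equiv U_n\operatorname{Diag}(d_i^{or})U_n'$ and $P_n^{or}\equiv U_n\operatorname{Diag}(a_i^{or})U_n'$, where
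$$
d_i^{or}\equiv\frac{\lambda_i}{|1-c-c\lambda_i\breve m_F(\lambda_i)|^2},\qquad
a_i^{or}\equiv\frac{1-c-2c\lambda_i\operatorname{Re}\breve m_F(\lambda_i)}{\lambda_i}.\tag{3.1}
$$
Given an estimator $\widehat H_n$ of $H$, replace $(c,F)$ by $(\widehat c_n,F_{\widehat H_n,\widehat c_n})$ in (3.1). This defines $\widehat d_i$ and $\widehat a_i$, and with them LW's *bona fide* estimators $\widehat S_n$ and $\widehat P_n$. The formulas require $\lambda_i>0$, which under (A5) holds a.s. for large $n$.

LW measure distance by the normalized Frobenius norm $\|A\|\equiv\sqrt{\operatorname{Tr}(AA')/p}$. It is bounded by the operator norm $\|A\|_{op}$.

## 4. Estimation of $\breve m_F(\lambda)$

The basic estimate has a constant that does not involve the population distribution.

**Proposition 4.1.** *Let $M\equiv F_{G,d}$, where $G$ is any probability measure on $\mathbb R$ and $d\in(0,1)$. Then*
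$$
\forall z_1,z_2\in\mathbb C^+\qquad
|\psi_M(z_1)-\psi_M(z_2)|^3\le\frac{16}{d^2}\,\frac{|z_1-z_2|}{|z_1|}.\tag{4.1}
$$
*Consequently, $\psi_M$ and $m_M$ extend continuously to $\mathbb R\setminus\{0\}$, and (4.1) holds for the extension. On $\mathbb R\setminus\{0\}$, the measure $M$ has the continuous density $\operatorname{Im}\breve\psi_M(\lambda)/(\pi\lambda)$.*

Among solutions of the Marčenko–Pastur equation, closeness of c.d.f.'s therefore forces closeness of boundary values.

**Proposition 4.2.** *Let $M_j\equiv F_{G_j,d_j}$, $j=1,2$, be two such measures, and let $d\equiv\min(d_1,d_2)$. Then*
$$
\sup_{\lambda>0}\ \lambda\,|\breve m_{M_1}(\lambda)-\breve m_{M_2}(\lambda)|\le10\,d^{-2/3}\,\|M_1-M_2\|_\infty^{1/4}.\tag{4.2}
$$

To match the oracle, it is thus enough to fit $F$.

**Proposition 4.3.** *Suppose that $F_{\widehat H_n,\widehat c_n}\Rightarrow F$ a.s. Then the following hold a.s.*

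(a) $\sup_{\lambda>0}\lambda\,|\breve m_{F_{\widehat H_n,\widehat c_n}}(\lambda)-\breve m_F(\lambda)|\to0$.

(b) *There are $\varepsilon_n\to0$ such that $|\widehat d_i-d_i^{or}|\le\varepsilon_n\lambda_i$ and $|\widehat a_i-a_i^{or}|\le\varepsilon_n/\lambda_i$ for all $i$ with $\lambda_i>0$.*

(c) *Under (A5), $\|\widehat S_n-S_n^{or}\|_{op}\to0$ and $\|\widehat P_n-P_n^{or}\|_{op}\to0$.*

**Remark 4.1.** Here $\breve m_{F_{\widehat H_n,\widehat c_n}}$ is the boundary value, as in Section 5.1 of LW. In their Section 4, the same symbol denotes a numerical surrogate, defined for $\lambda$ in a compact interval $\Lambda$ on which $F'>0$.

To describe it, let $K\subset\mathbb C^+$ be a compact set containing $v_\lambda\equiv\lambda/[1-c\breve\psi_F(\lambda)]$ for all $\lambda\in\Lambda$. Let $\widehat v_{n,\lambda}$ minimize $|v[1-\widehat c_n\psi_{\widehat H_n}(v)]-\lambda|$ over $v\in K$. The surrogate is $(1-\widehat c_n)/(\widehat c_n\lambda)-1/(\widehat c_n\widehat v_{n,\lambda})$. Our argument does not need this device, but Proposition 4.3 remains true if it is used on $\Lambda$.

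## 5. Estimation of $H$

### 5.1. Consistency of the idealized algorithm

A grid $Q$ is a finite or infinite increasing sequence $\{t_k\}$ of real numbers. Its cells are the intervals $[t_k,t_{k+1}]$, and its size is the supremum of their lengths. Put $\|M\|_Q\equiv\sup_{t\in Q}|M(t)|$. Grids $Q_n$ *eventually cover* the support of $F$ if, for every $\phi>0$ and all large $n$, $Q_n$ contains a point at most $a+\phi$ and a point at least $b-\phi$.

Below, a *minimizer* may be exact or may miss the infimum by an amount tending to zero. Thus neither attainment nor uniqueness of the minimum is required.

**Theorem 5.1.** *Assume (A1)–(A4) and $\widehat c_n\to c$. Let the grids $Q_n$ eventually cover the support of $F$ and have sizes $\gamma_n\to0$. Let $\widehat H_n$ be a minimizer of*
$$
R_n(G)\equiv\|F_{G,\widehat c_n}-F_n\|_{Q_n}\tag{5.1}
$$
*over all probability measures $G$ on $\mathbb R$. Then* (i) $F_{\widehat H_n,\widehat c_n}\Rightarrow F$ *a.s., and* (ii) $\widehat H_n\Rightarrow H$ *a.s.*

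### 5.2. Consistency of the discretized algorithms

The first discretization restricts the candidates. Let $T_n\to\infty$, $J_n\equiv\lfloor T_n\lambda_1\rfloor$ and $K_n\equiv\lceil T_n\lambda_p\rceil$. Let $\mathcal P_n$ be the set of probability measures on $\{J_n/T_n,(J_n+1)/T_n,\dots,K_n/T_n\}$.

**Corollary 5.1.** *Theorem 5.1 remains true if $\widehat H_n$ is a minimizer of $R_n$ over $\mathcal P_n$.*

The second discretization replaces integration by the trapezoidal rule. Let $g$ be the density of $F_{G,\widehat c_n}$ from Proposition 4.1, with $g(0)\equiv0$. Summing over the cells of $Q_n$, define
$$
\widehat F_{G,n}(t)\equiv\sum_{k:\,t_k\le t}(t_{k+1}-t_k)\,\frac{g(t_k)+g(t_{k+1})}2.\tag{5.2}
$$
This agrees with LW's formula (5.3) wherever the latter is defined. It also makes sense when $Q_n$ does not cover the support of $F_{G,\widehat c_n}$.

**Corollary 5.2.** *Under the assumptions of Theorem 5.1, let $\widehat H_n$ instead be a minimizer of $\|\widehat F_{G,n}-F_n\|_{Q_n}$ over $G\in\mathcal P_n$. Then, a.s.:*

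(i) $F_{\widehat H_n,\widehat c_n}\Rightarrow F$;

(ii) $\widehat H_n\Rightarrow H$;

(iii) $\breve m_{F_{\widehat H_n,\widehat c_n}}\to\breve m_F$ *uniformly on $[\delta,\infty)$ for every $\delta>0$, and in particular on the whole support of $F$.*

*If (A5) also holds, then, a.s.:*

(iv) $\|\widehat S_n-S_n^{or}\|\le\|\widehat S_n-S_n^{or}\|_{op}\to0$;

(v) $\|\widehat P_n-P_n^{or}\|\le\|\widehat P_n-P_n^{or}\|_{op}\to0$.

## 6. Conclusion

The consistency of nonlinear shrinkage rests on two properties of the Marčenko–Pastur equation. Its symmetric form (2.4) transfers weak convergence between population and sample distributions. The bound (4.1) turns weak convergence into uniform convergence of boundary values, and it also controls the trapezoidal rule.

Neither property depends on the shape of the support. Supports with several components and interior zeros of the density therefore need no separate treatment. The results of LW follow, with convergence of $\breve m$ extended to the edges and with the Frobenius norm replaced by the operator norm. As in LW, only the case $c<1$ is treated.

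## Appendix: Mathematical proofs

We fix an outcome for which $F_n\Rightarrow F$ and for which any other almost sure statement being assumed holds. The arguments are then deterministic, and $\|F_n-F\|_\infty\to0$.

**Proof of Proposition 2.1.** We use the following form of the continuity theorem for Stieltjes transforms.

> Let $\mu_n,\mu$ be probability measures. If, for uncountably many $w\in\mathbb C^+$, there are $w_n\to w$ with $\psi_{\mu_n}(w_n)\to\psi_\mu(w)$, then $\mu_n\Rightarrow\mu$.

To verify it, note that $|m_{\mu_n}(w_n)-m_{\mu_n}(w)|\le|w_n-w|/(\operatorname{Im}w_n\operatorname{Im}w)$. By (2.1), $m_{\mu_n}(w)\to m_\mu(w)$ at each such $w$. The Stieltjes transform of any vague subsequential limit of $\mu_n$ thus agrees with $m_\mu$ on an uncountable set, and hence on $\mathbb C^+$ by analyticity. Every such limit is therefore $\mu$, and Helly's theorem gives $\mu_n\Rightarrow\mu$.

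Now write $M_n\equiv F_{G_n,\widehat c_n}$. Take any $z\in\mathbb C^+$, and let $u$ be its partner under $(H,c)$.

If $G_n\Rightarrow H$, hold $u$ fixed. Then $z_n\equiv u[1-\widehat c_n\psi_{G_n}(u)]\to z$. For large $n$, the point $z_n$ lies in $\mathbb C^+$ and has partner $u$ under $(G_n,\widehat c_n)$. By (2.5),
$$
\psi_{M_n}(z_n)=\psi_{G_n}(u)\to\psi_H(u)=\psi_F(z).
$$
Hence $M_n\Rightarrow F$.

If $M_n\Rightarrow F$, hold $z$ fixed. Its partner under $(G_n,\widehat c_n)$ is $u_n=z/[1-\widehat c_n\psi_{M_n}(z)]\to u$. By (2.5),
$$
\psi_{G_n}(u_n)=\psi_{M_n}(z)\to\psi_F(z)=\psi_H(u).
$$
Since $u$ determines $z$, uncountably many $u$ arise in this way. Hence $G_n\Rightarrow H$. ∎

**Proof of Proposition 4.1.** For $j=1,2$, let $u_j$ be the partner of $z_j$, and put
$$
f_j(\tau)\equiv\frac{\tau}{\tau-u_j},\qquad s_j\equiv\int f_j\,dG=\psi_M(z_j),\qquad\rho\equiv|s_1-s_2|.
$$
By (2.6), $d\int|f_j|^2\,dG\le1$. Hence $d\rho^2\le4$ and $|1-ds_j|\le2$.

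Subtract the equations $z_j=u_j(1-ds_j)$ and write the result in two ways, the first using $u_1f_1-u_2f_2=(u_1-u_2)f_1f_2$:
$$
z_1-z_2=(u_1-u_2)\Bigl(1-d\int f_1f_2\,dG\Bigr),\tag{A.1}
$$
$$
z_1-z_2=(u_1-u_2)(1-ds_2)-d\,u_1(s_1-s_2).\tag{A.2}
$$

Both $u_j$ lie in $\mathbb C^+$, so $|u_1-u_2|\le|u_1-\bar u_2|$. Multiplying by $|\tau|/(|\tau-u_1||\tau-u_2|)$ gives $|f_1-f_2|\le|f_1-\bar f_2|$. Therefore
$$
d\rho^2\le d\int|f_1-\bar f_2|^2\,dG\le2-2d\operatorname{Re}\int f_1f_2\,dG\le2\,\Bigl|1-d\int f_1f_2\,dG\Bigr|.
$$
By (A.1), $d\rho^2|u_1-u_2|\le2|z_1-z_2|$. By (A.2), $d|u_1|\rho\le|z_1-z_2|+2|u_1-u_2|$. Multiplying the last inequality by $d\rho^2$ yields
$$
d^2|u_1|\rho^3\le4|z_1-z_2|+4|z_1-z_2|.
$$
Since $|z_1|\le2|u_1|$, this proves (4.1).

Thus $\psi_M$ is uniformly continuous on $\{z\in\mathbb C^+:|z|>r\}$ for every $r>0$, which gives the extension. The density is obtained from the Stieltjes inversion formula and (2.1). ∎

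**Proof of Proposition 4.2.** Let $\Delta\equiv\|M_1-M_2\|_\infty$, which we may assume lies in $(0,1]$. Put $\eta\equiv\Delta^{3/4}$ and $z\equiv\lambda(1+i\eta)$. Integration by parts gives
$$
|\psi_{M_1}(z)-\psi_{M_2}(z)|=\Bigl|z\int\frac{M_1(t)-M_2(t)}{(t-z)^2}\,dt\Bigr|\le\frac{\pi|z|\Delta}{\operatorname{Im}z}\le\sqrt2\,\pi\,\Delta^{1/4}.
$$
By (4.1), $|\breve\psi_{M_j}(\lambda)-\psi_{M_j}(z)|\le16^{1/3}d^{-2/3}\Delta^{1/4}$ for $j=1,2$. Add the three bounds, and use (2.1) and $\sqrt2\,\pi+2\cdot16^{1/3}<10$. ∎

**Proof of Proposition 4.3.** Part (a) follows from (4.2) and Pólya's theorem.

For (b), put $\kappa(\lambda)\equiv1-c-c\lambda\breve m_F(\lambda)=1-c\breve\psi_F(\lambda)$, and let $\widehat\kappa_n$ be its plug-in version. By (2.6), $|\kappa-1|\le\sqrt c<1$. Together with (a), this shows that $\widehat\kappa_n\to\kappa$ and $|\widehat\kappa_n|^{-2}\to|\kappa|^{-2}$ uniformly on $(0,\infty)$. Now (b) follows from
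$$
d_i^{or}=\lambda_i\,|\kappa(\lambda_i)|^{-2},\qquad a_i^{or}=\lambda_i^{-1}\,[2\operatorname{Re}\kappa(\lambda_i)+c-1]
$$
and the corresponding formulas for $\widehat d_i$ and $\widehat a_i$.

By (A4) and (R2), all $\lambda_i$ eventually lie in a fixed compact subset of $(0,\infty)$. The norms in (c) equal $\max_i|\widehat d_i-d_i^{or}|$ and $\max_i|\widehat a_i-a_i^{or}|$, so (b) implies (c). ∎

**Proof of Remark 4.1.** Put $\Phi(v)\equiv v[1-c\psi_H(v)]$, and let $\Phi_n$ be its plug-in version. Proposition 2.1 gives $\widehat H_n\Rightarrow H$, so $\Phi_n\to\Phi$ uniformly on $K$. Letting $z\to\lambda$ in (2.4) gives $\Phi(v_\lambda)=\lambda$. Hence
$$
\sup_{\lambda\in\Lambda}|\Phi(\widehat v_{n,\lambda})-\lambda|\le2\sup_K|\Phi_n-\Phi|\to0.
$$

By compactness, $\widehat v_{n,\lambda}\to v_\lambda$ uniformly on $\Lambda$, provided that $v_\lambda$ is the only root $v\in\mathbb C^+$ of $\Phi(v)=\lambda$. To check this, note that the bound on $\rho$ in the proof of Proposition 4.1 uses only $u_j\in\mathbb C^+$ and $\operatorname{Im}z_j\ge0$. Apply it with $(z_1,u_1)=(\lambda,v)$ and let $z_2\to\lambda$. This gives $\psi_H(v)=\breve\psi_F(\lambda)$, so $v=v_\lambda$.

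The surrogate therefore converges uniformly on $\Lambda$ to $(1-c)/(c\lambda)-1/(cv_\lambda)=\breve m_F(\lambda)$. Thus (a) still holds, and (b) and (c) follow as before. ∎

**Proof of Theorem 5.1.** With $t_k$ ranging over $Q_n$, let
$$
\omega_n\equiv\max\Bigl\{F(\inf Q_n),\ 1-F(\sup Q_n),\ \sup_k\,[F(t_{k+1})-F(t_k)]\Bigr\}.
$$
Since $F$ is uniformly continuous, the assumptions on the grids give $\omega_n\to0$. By monotonicity, every c.d.f. $M$ satisfies
$$
\|M-F\|_{Q_n}\le\|M-F\|_\infty\le\|M-F\|_{Q_n}+\omega_n.\tag{A.3}
$$
So $R_n(G)$ differs from $\|F_{G,\widehat c_n}-F\|_\infty$ by at most $\omega_n+\|F_n-F\|_\infty\to0$, whatever $G$ is. By Pólya's theorem and Proposition 2.1, every sequence $G_n$ therefore satisfies
$$
R_n(G_n)\to0\quad\Longleftrightarrow\quad F_{G_n,\widehat c_n}\Rightarrow F\quad\Longleftrightarrow\quad G_n\Rightarrow H.\tag{A.4}
$$
Reading (A.4) from right to left with $G_n=H$ gives $R_n(\widehat H_n)\le R_n(H)+o(1)\to0$. Reading it from left to right with $G_n=\widehat H_n$ gives (i) and (ii). ∎

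**Proof of Corollary 5.1.** By (A.4), it suffices to find competitors $G_n\in\mathcal P_n$ with $G_n\Rightarrow H$.

We first show that $\operatorname{Supp}(H)\subseteq[a,b]$. On $W\equiv(0,a)\cup(b,\infty)$, the function $\psi_F(x)=\int t(t-x)^{-1}\,dF(t)$ is real and continuous, and $c|\psi_F|\le\sqrt c<1$ by (2.6). So $u(x)\equiv x/[1-c\psi_F(x)]$ is continuous on $W$, with $u(0+)=0$ and $u(\infty)=\infty$. The sign of $\psi_F$ gives $u(x)>x$ on $(0,a)$ and $u(x)<x$ on $(b,\infty)$. By the intermediate value theorem, every $w\in W$ equals $u(x)$ for some $x\in W$.

The partner of $x+i\eta$ tends to $u(x)$ as $\eta\downarrow0$. Fatou's lemma applied to (2.6) therefore gives
$$
\forall w\in W\qquad c\int\frac{\tau^2}{(\tau-w)^2}\,dH(\tau)\le1.
$$
Integrate this over $w$ in a bounded open interval $V\subset W$. Since $\int_V(\tau-w)^{-2}\,dw=\infty$ for $\tau\in V$, Tonelli's theorem forces $H(V)=0$. As $H$ is concentrated on $(0,\infty)$, its support lies in $[a,b]$.

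Next, $F_n\Rightarrow F$ implies $\limsup\lambda_1\le a$ and $\liminf\lambda_p\ge b$. Rounding to the nearest point of $\{J_n/T_n,\dots,K_n/T_n\}$, with ties rounded down, moves each point of $[a,b]$ by at most
$$
T_n^{-1}+(\lambda_1-a)^++(b-\lambda_p)^+\to0.
$$
Let $G_n$ be the image of $H$ under this rounding. Then $G_n\in\mathcal P_n$ and $G_n\Rightarrow H$. ∎

**Proof of Corollary 5.2.** The competitors $G_n$ just constructed are supported in $[a/2,2b]$ for large $n$. By (2.3), there is a compact interval $I\equiv[\alpha,\beta]\subset(0,\infty)$ such that $[2\alpha,\beta/2]$ contains the supports of $F$ and of $F_{G_n,\widehat c_n}$ for large $n$. The grids $Q_n'\equiv Q_n\cap I$ still satisfy the assumptions of Theorem 5.1.

By (2.6) and Proposition 4.1, the densities of all the measures $F_{G,\widehat c_n}$ are bounded and $1/3$-Hölder on $[\alpha/2,2\beta]$, with constants independent of $G$ and $n$. On a cell in this interval, the error of the trapezoidal rule is thus $O(\gamma_n^{1/3})$ times the length of the cell. Summing over cells, and allowing $O(\gamma_n)$ for the two end cells, gives
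$$
\widehat F_{G,n}(t)-\widehat F_{G,n}(s)=F_{G,\widehat c_n}(t)-F_{G,\widehat c_n}(s)+O(\gamma_n^{1/3}).\tag{A.5}
$$
This holds uniformly over $s,t\in Q_n'$ and over all $G$ for which the criterion is finite.

For $G=G_n$ and large $n$, cells not contained in $I$ contribute to neither the sum nor the integral. The same estimate then gives, uniformly over $t\in Q_n$,
$$
\widehat F_{G_n,n}(t)=F_{G_n,\widehat c_n}(t)-F_{G_n,\widehat c_n}(\inf Q_n)+O(\gamma_n^{1/3})=F(t)+o(1).
$$
The last step uses $\|F_{G_n,\widehat c_n}-F\|_\infty\to0$ and $F(\inf Q_n)\le\omega_n$. So the criterion tends to zero at $G_n$, and hence also at $\widehat H_n$.

With $M_n\equiv F_{\widehat H_n,\widehat c_n}$, equation (A.5) now yields
$$
M_n(t)-M_n(s)=F(t)-F(s)+o(1)\qquad\text{uniformly over }s,t\in Q_n'.
$$
Choosing $s\in Q_n'$ with $F(s)\to0$ and using $M_n(s)\ge0$ gives $M_n\ge F-o(1)$ on $Q_n'$. Choosing $t\in Q_n'$ with $F(t)\to1$ and using $M_n(t)\le1$ gives $M_n\le F+o(1)$ on $Q_n'$. Inequality (A.3) for the grids $Q_n'$ proves (i).

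Part (ii) follows from (i) by Proposition 2.1. Parts (iii)–(v) follow from (i) by Proposition 4.3. ∎
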